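\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Es}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pre}{\hat{\C}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Bim}{{}_R\M_R}
\newcommand{\sh}{\mathsf{a}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fgp}{\mathrm{fgp}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
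\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Abstract duality for bialgebroids]{Exact structures, fiber functors and\\ abstract duality for bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which small additive monoidal categories have a fiber functor to the bimodules over some ring? We answer this with a necessary and sufficient condition that refers only to an exact structure on the category. This removes the fiber functor from the hypotheses of Szlach\'anyi's Representation Theorem and classifies the Grothendieck topologies induced by fiber functors. The fiber functor can always be chosen full. In particular, every small abelian monoidal category with exact tensor product has a full exact monoidal embedding into bimodules. If the bialgebroid is not required to be flat, no condition remains: every small idempotent complete additive monoidal category is the category of finitely generated projective comodules of a bialgebroid.
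\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\C$ be a small additive monoidal category. Szlach\'anyi's Representation Theorem \cite[Theorem 6.6]{Sz} starts from a fiber functor $F:\C\to\Bim$, with values in the bimodules over a ring $R$. It produces a left flat bialgebroid $H$ and a monoidal equivalence
\begin{equation}\label{eq:rep}
\C\ \simeq\ \M^H_\fgp
\end{equation}
with the $H$-comodules that are finitely generated projective (f.g.p.) over $R$. It extends the theorem of Ph\`ung H\^o Hai \cite{Hai2} for locally finite abelian categories, and Sch\"appi \cite{Sch} has proved recognition theorems of the same kind over general bases. In all of these the functor is part of the input. An abstract duality theorem, like those of Deligne \cite{Del} and Doplicher--Roberts \cite{DR} for symmetric categories, should decide from $\C$ alone whether \eqref{eq:rep} holds for some $H$.

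The closest results in this direction give sufficient conditions. Hai \cite[Theorem 3.2]{Hai1} showed that a small abelian monoidal category with exact tensor product has a faithful \emph{right exact} monoidal functor to bimodules, which is exact if the category is rigid. Szlach\'anyi \cite[Theorem 7.9]{Sz} constructed a fiber functor when $\C$ is idempotent complete, has bounded fusion, and has weak kernels preserved by all $A\ot-$. His functor is coarse, which means that it induces the trivial topology and that $\M^H$ is the whole presheaf category.

The purpose of this paper is to give a necessary and sufficient condition. A fiber functor determines an exact structure on $\C$, formed by the sequences that it makes short exact. We prove in Theorem \ref{thm:duality} that an exact structure on an idempotent complete $\C$ arises in this way if and only if it has three properties: the tensor product is exact in each variable, the functors $A\ot-$ are locally flat, and a saturation condition holds. Duals, kernels, a base field and finiteness assumptions are not needed. Moreover, $F$ can be chosen \emph{full} as a functor to bimodules.

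For abelian categories the last two properties follow from the first. We thus obtain a monoidal Freyd--Mitchell theorem (Corollary \ref{cor:abelian}), which strengthens Hai's embedding from right exact to exact and from faithful to fully faithful. At the other extreme, the conclusions of \cite[Theorem 7.9]{Sz} turn out to hold for \emph{every} idempotent complete $\C$ if $H$ need not be flat, and we determine exactly when $H$ can be chosen flat (Theorem \ref{thm:all}). The rings we construct are large, and we make no claim about their size.

Two ideas in the proof are old. One is Deligne's method of adjoining splittings of exact sequences freely \cite{Del}. The other is to obtain bimodules from an object $\Omega$ such that each $\Omega\ot C$ is a summand of a finite sum of copies of $\Omega$, as in \cite[Section 7]{Sz}; compare also \cite{Hai1}. The difficulty is to keep the resulting functor flat. Natural candidates involve infinite products of flat functors, and this is why weak kernels are assumed in \cite{Sz}. We use colimits instead, and we force flatness by solving certain countable systems of equations.

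\subsection{The outline of the paper}

Section \ref{sec:nec} states the three conditions and proves that they are necessary. In Section \ref{sec:T} we embed every sheaf, in an exact and functorial way, into a sheaf on which taking sections is exact. Section \ref{sec:N} builds from this a monad whose algebras form a module category, and obtains the embedding into bimodules. The main theorems are in Section \ref{sec:dual}. Section \ref{sec:comp} compares them with the earlier ones and shows that the second and third conditions cannot be omitted.

\subsection{On notation and terminology}

All functors are additive, and $\C$ is assumed strict, with unit $I$. We identify objects of $\C$ with representable presheaves. The category of presheaves $\C^{\mathrm{op}}\to\Ab$ is $\Pre$, and its Day convolution is $\odot$. The right adjoint of $V\odot-$ is $\{V,-\}$, so that $\{X,U\}=U(X\ot-)$ for $X\in\C$. Cocontinuous means colimit preserving.

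\subsubsection{Fiber functors}\label{sss:fiber}
A functor $F:\C\to\Ab$ is \emph{flat} if for every $t:Y\to Y'$ and $y\in\ker Ft$ there is an $s:Y''\to Y$ with $ts=0$ and $y$ in the image of $Fs$. Equivalently, $-\ot_\C F:\Pre\to\Ab$ is exact. By taking direct sums, one $s$ can be made to serve for finitely many $y$. An arrow $u$ is \emph{regular} if $uvu=u$ for some $v$.

Following \cite[Definition 6.5]{Sz}, a \emph{fiber functor} is a strong monoidal functor $F:\C\to\Bim$ which, as a functor to right modules $\M_R$, has these properties:
\begin{itemize}
\item it is faithful and flat, reflects isomorphisms and has f.g.p.\ values;
\item $t$ has a kernel whenever $Ft$ is epi;
\item $t$ has a cokernel, preserved by $F$, whenever $Ft$ is regular.
\end{itemize}
Bialgebroids are right bialgebroids, and $\M^H$ is the monoidal category of right comodules. We quote two results.

\smallskip\noindent
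\textbf{(Q1)} \cite[Theorem 2.2.4]{Hai2}, see also \cite[Proposition 5.14]{Sz}. Let $F:\C\to\Bim$ be strong monoidal with f.g.p.\ values in $\M_R$. Then $H=\int^C\Hom_R(FC,R)\ot FC$ is an $R$-bialgebroid and $F$ lifts to a strong monoidal functor $\C\to\M^H$. The comonad $Z\mapsto\Hom_R(F-,Z)\ot_\C F$ on $\M_R$ is the comonad $-\ot_RH$ of the underlying coring.

\smallskip\noindent
\textbf{(Q2)} \cite[Lemmas 5.8, 5.9, Proposition 6.9, Theorems 6.6, 6.8, 6.10]{Sz}. If $F$ is a fiber functor, then $H$ is left flat, $\M^H_\fgp$ generates $\M^H$, and the lift is an equivalence \eqref{eq:rep}. It extends to a monoidal equivalence between $\M^H$ and the sheaves for the topology of jointly $F$-epimorphic sieves. Conversely, if $H$ is left flat and $\M^H_\fgp$ generates $\M^H$, then the forgetful functor on $\M^H_\fgp$ is a fiber functor with bialgebroid $H$.

\subsubsection{Exact structures and sheaves}\label{sss:exact}
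Let $\E$ be an exact structure on $\C$ in the sense of Quillen. Its sequences $K\rightarrowtail L\twoheadrightarrow M$ are the \emph{conflations}, and each consists of an \emph{inflation} and a \emph{deflation}. An arrow is \emph{admissible} if it is a deflation followed by an inflation. A \emph{sheaf} is a presheaf $U$ for which $0\to UM\to UL\to UK$ is exact for all conflations.

The following facts are standard \cite[Appendix A and Proposition 7.6]{Bu}. Sheaves form a Grothendieck category $\Sh=\Sh(\C,\E)$ containing $\C$, with an exact reflection $\sh:\Pre\to\Sh$. Sums and filtered colimits of sheaves are computed in $\Pre$. We have $\sh U=0$ iff every element of $U$ is killed by some deflation. Hence a complex of sheaves is exact iff every cycle becomes a boundary after restriction along a deflation. A sequence in $\C$ is a conflation iff it is short exact in $\Sh$. If $\C$ is idempotent complete, an arrow of $\C$ that is epi in $\Sh$ is a deflation.

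\subsubsection{Strengths}
A \emph{strength} on an endofunctor $\Psi$ of a monoidal category is a natural map $\tau:\Psi U\ot V\to\Psi(U\ot V)$ satisfying the unit and associativity axioms. Morphisms of functors with strength are natural transformations commuting with $\tau$. Composites of functors with strength have a strength.

\section{The exact structure of a fiber functor}\label{sec:nec}

\subsection{Three conditions}

\begin{defi}\label{def:cond}
Let $\E$ be an exact structure on $\C$. A presheaf $W$ is \emph{splitting} if
\[
0\to W(M\ot-)\to W(L\ot-)\to W(K\ot-)\to0
\]
is split exact in $\Pre$ for every conflation $K\rightarrowtail L\twoheadrightarrow M$. We consider the following conditions.
\begin{itemize}
\item[(E1)] \emph{Exactness.} The functors $A\ot-$ and $-\ot A$ preserve conflations for all $A\in\C$.
\item[(E2)] \emph{Local flatness.} Let $t:Y\to Y'$ and $x:X\to A\ot Y$ satisfy $(A\ot t)x=0$. Then there are a deflation $e:X'\to X$ and arrows $s:Y''\to Y$ and $y:X'\to A\ot Y''$ with $ts=0$ and $(A\ot s)y=xe$.
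\item[(E3)] \emph{Saturation.} Let $Y_2\xrightarrow{s}Y_1\xrightarrow{t}Y_0$ satisfy $ts=0$. If $WY_0\to WY_1\to WY_2$ is exact for every splitting $W$, then $t$ is admissible.
\end{itemize}
\end{defi}

Evaluation at $I$ shows that splitting presheaves are sheaves.

For a fiber functor $F$, let $\E_F$ be the class of sequences in $\C$ that $F$ makes short exact. By (Q2) we may identify $\C$ with $\M^H_\fgp$. This subcategory of the abelian category $\M^H$ is closed under summands, extensions and kernels of epimorphisms. So $\C$ is idempotent complete, and $\E_F$ is an exact structure whose deflations are the arrows $t$ with $Ft$ epi. Since $FC$ is finitely generated, a sieve on $C$ is jointly $F$-epimorphic iff it contains a deflation. Therefore (Q2) gives
\begin{equation}\label{eq:shH}
\M^H\simeq\Sh(\C,\E_F).
\end{equation}

\begin{pro}\label{pro:nec}
For every fiber functor $F$, the exact structure $\E_F$ satisfies (E1), (E2) and (E3).
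\end{pro}
\begin{proof}
(E1) The functor $FA\ot_R-$ is exact. The image of a conflation splits in $\M_R$, so it also remains exact under $-\ot_RFA$.

(E2) Let $\xi_1,\dots,\xi_n$ generate $FX$. The elements $Fx(\xi_i)$ lie in the kernel of $FA\ot_RFt$, which is $FA\ot_R\ker Ft$. By flatness there are $s:Y''\to Y$ with $ts=0$ and $\zeta_i\in F(A\ot Y'')$ with $F(A\ot s)\zeta_i=Fx(\xi_i)$. Now apply flatness to the arrow $(x,-A\ot s):X\oplus(A\ot Y'')\to A\ot Y$ and the elements $(\xi_i,\zeta_i)$. This gives $e$ and $y$ with $xe=(A\ot s)y$ such that the image of $Fe$ contains all the $\xi_i$. Hence $e$ is a deflation.

(E3) For $Z\in\M_R$ the presheaf $W=\Hom_R(F-,Z)$ is splitting. Indeed, a right linear section $\sigma:FM\to FL$ gives sections $\sigma\ot_RFC$ that are natural in $C$. Take $Z=\coker Fs$. The hypothesis says that the projection $FY_1\to Z$ factors through $Ft$. So the map $Z\to FY_0$ induced by $Ft$ is a split monomorphism, and the kernel, image and cokernel of $Ft$ are f.g.p. Thus the kernel, image and cokernel of $t$ in $\M^H$ belong to $\C$, and $t$ is admissible.
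\end{proof}

\subsection{The monoidal category of sheaves}

We shall use the following familiar criterion; compare \cite[Section 2.1]{Cou}.

\begin{lem}\label{lem:crit}
A cocontinuous functor $\Psi:\Pre\to\Sh$ is exact if and only if the following holds. For all $t:Y\to Y'$ in $\C$ and $x\in(\Psi Y)(X)$ killed by $\Psi t$, there are a deflation $e:X'\to X$, an arrow $s:Y''\to Y$ in $\C$ with $ts=0$, and $y\in(\Psi Y'')(X')$ such that $(\Psi s)y$ is the restriction of $x$ along $e$.
\end{lem}
\begin{proof}
Let $Y_t$ be the sum of the domains of all $s$ with $ts=0$. Then $Y_t\to Y\to Y'$ begins a projective resolution of the presheaf $\coker t$. The condition says that $\Psi$ keeps this sequence exact, that is, $L_1\Psi(\coker t)=0$. Every presheaf is a filtered colimit of such cokernels, and the derived functor $L_1\Psi$ preserves filtered colimits. So the condition is equivalent to $L_1\Psi=0$.
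\end{proof}

Assume (E1). If $W$ is a sheaf, then so are $W(A\ot-)$ and $W(-\ot A)$. The left and right internal homs from any presheaf into $W$ are limits of these, so they are sheaves too. Hence $\sh$ inverts $V\odot U\to V\odot\sh U$ and $U\odot V\to\sh U\odot V$. It follows \cite[Section 5.1]{Sz} that
\[
U\ot V=\sh(U\odot V)
\]
is a monoidal product on $\Sh$ for which $\sh$ is strong monoidal. It extends the product of $\C$, it is cocontinuous in each variable, and $V\ot-$ has right adjoint $\{V,-\}$.

\begin{lem}\label{lem:pure}
Assume (E1) and (E2). Then $A\ot-$ is exact on $\Sh$ for $A\in\C$, and $0\to K\ot V\to L\ot V\to M\ot V\to0$ is exact for every conflation and every sheaf $V$.
\end{lem}
\begin{proof}
Condition (E2) is the criterion of Lemma \ref{lem:crit} for $\sh(A\odot-)$. So the right exact functor $A\ot-$ preserves monomorphisms. Next, resolve $V$ in $\Sh$ by a complex $V_\bullet$ of sums of objects of $\C$. By (E1) we have a short exact sequence of complexes $K\ot V_\bullet\to L\ot V_\bullet\to M\ot V_\bullet$, and $H_1(M\ot V_\bullet)=0$ by the first part. The long exact sequence gives the claim.
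\end{proof}

\section{The functor $T$}\label{sec:T}

In this section (E1) and (E2) are assumed. Let $\Es$ be the category of cocontinuous functors $\Psi:\Pre\to\Sh$ with a strength $\Psi U\odot V\to\Psi(U\odot V)$. Since the target is a sheaf, a strength is the same as a map from $\Psi U\ot\sh V$. Hence $\Es$ has colimits, computed objectwise in $\Sh$. We call a morphism of $\Es$ monic if all its components are. The reflection $\sh$ is an object of $\Es$.

For $X,Y\in\C$ put $\Psi(X,Y)=(\Psi Y)(X)$. We write $fxg$ for the result of acting on $x\in\Psi(X,Y)$ by $f:Y\to Y'$ and $g:X'\to X$. These bifunctors are one-sided Tambara modules, and Lemma \ref{lem:yoneda} is the sheaf version of the description of free Tambara modules by Pastro and Street \cite{PS}.

\subsection{The complexes $G$}

Define $P_{X,Y}\in\Es$ by
\[
P_{X,Y}U=X\ot\sh\{Y,U\},
\]
with the strength induced by the canonical map $\{Y,U\}\odot V\to\{Y,U\odot V\}$. It is an exact functor by Lemma \ref{lem:pure}. It depends covariantly on $X$ and contravariantly on $Y$.

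\begin{lem}\label{lem:yoneda}
There is an isomorphism $\Es(P_{X,Y},\Psi)\cong\Psi(X,Y)$, natural in $X$, $Y$ and $\Psi$.
\end{lem}
\begin{proof}
Let $u\in P_{X,Y}(X,Y)$ be given by $1_Y\in\{Y,Y\}(I)$, and send a morphism to its value on $u$. Conversely, $x:X\to\Psi Y$ gives maps
\[
X\odot\{Y,U\}\to\Psi Y\odot\{Y,U\}\xrightarrow{\tau}\Psi(Y\odot\{Y,U\})\to\Psi U .
\]
By associativity of $\tau$ they define a morphism $P_{X,Y}\to\Psi$, and by the unit axiom its value on $u$ is $x$. This construction is natural in $\Psi$, and for $x=u$ it yields the identity of $P_{X,Y}$. So the two maps are mutually inverse.
\end{proof}

A \emph{resolution} $Z$ of $X\in\C$ is a sequence of conflations $K_{n+1}\rightarrowtail Z_n\twoheadrightarrow K_n$, $n\ge0$, with $K_0=X$. We put $Z_{-1}=X$ and splice the conflations into a complex with differentials $d:Z_n\to Z_{n-1}$. Let $Q$ be any complex $\cdots\xrightarrow{\partial}Q_1\xrightarrow{\partial}Q_0$ in $\C$. We associate to the pair $(Z,Q)$ a cochain complex $G$ in $\Es$:
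\[
G^m=\bigoplus_{\substack{i\ge-1,\ j\ge0\\ j-i=m}}P_{Z_i,Q_j},
\]
with differential $d_*+(-1)^i\partial^*$ on $P_{Z_i,Q_j}$. Let $E=\coker(G^{-1}\to G^0)$ and let $\iota:E\to G^1$ be the induced morphism.

By Lemma \ref{lem:yoneda}, a morphism $E\to\Psi$ is a sequence of elements $y_n\in\Psi(Z_n,Q_n)$ with
\begin{equation}\label{eq:y}
\partial y_{n+1}=(-1)^ny_nd\qquad(n\ge0).
\end{equation}
An extension of it along $\iota$ is a sequence $z_n\in\Psi(Z_{n-1},Q_n)$ with
\begin{equation}\label{eq:z}
y_n=z_nd+(-1)^n\partial z_{n+1}\qquad(n\ge0).
\end{equation}

\begin{lem}\label{lem:G}
\begin{enumerate}
\item The morphism $\iota$ is monic, and its cokernel is an exact functor.
\item If $U$ is a presheaf and $W$ is splitting, then every map $EU\to W$ extends along $\iota_U$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $V^j=\sh\{Q_j,U\}$. Then $GU$ is the total complex, formed with direct sums, of $Z_\bullet\ot V^\bullet$.

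(1) By Lemma \ref{lem:pure}, the complex $Z_\bullet\ot V$, including the term $Z_{-1}\ot V$, is acyclic for \emph{every} sheaf $V$. By induction on the length, the total complex of $Z_\bullet\ot V'^{\bullet}$ is then acyclic for every bounded complex $V'^{\bullet}$ of sheaves. Now $V^\bullet$ is the union of its bounded subcomplexes
\[
V^0\to\cdots\to V^{n-1}\to\ker(V^n\to V^{n+1}).
\]
As filtered colimits are exact, $GU$ is acyclic. So $\iota_U$ is monic, and its cokernel embeds naturally in $G^2U$. Since $G^2$ is exact, the cocontinuous functor $\coker\iota$ preserves monomorphisms, and it is therefore exact.

(2) By adjunction, $\Sh(GU,W)$ is the Hom complex from $V^\bullet$ to $\{Z_\bullet,W\}$. The complex $\{Z_\bullet,W\}$ is spliced from split exact sequences, so it is contractible. Hence $\Sh(GU,W)$ is acyclic, and acyclicity at $G^0U$ is the assertion.
\end{proof}

\subsection{Forcing flatness}

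The next construction is a small object argument in the manner of Eklof and Trlifaj \cite{ET}. Its point is that solvability of \eqref{eq:z} turns the local flatness of Lemma \ref{lem:crit} into flatness of the functors of sections.

\begin{pro}\label{pro:S}
There is a monic $\eta:\sh\to S$ in $\Es$ such that
\begin{enumerate}
\item for each $X\in\C$, the functor $\Pre\to\Ab$, $U\mapsto(SU)(X)$, is exact and cocontinuous;
\item $\eta_W$ is a split monomorphism for every splitting $W$.
\end{enumerate}
\end{pro}
\begin{proof}
\emph{Step 1: construction.} The pairs $(Z,Q)$ form a set. Put $S_0=\sh$. Let $S_\lambda\to S_{\lambda+1}$ be the pushout of the sum of the morphisms $\iota$, taken over all pairs $(Z,Q)$ and all morphisms $E\to S_\lambda$. Take colimits at limit ordinals, and put $S=S_{\omega_1}$.

By Lemma \ref{lem:G}(1), each $S_\lambda\to S_{\lambda+1}$ is monic with exact cokernel. By induction, $\eta:S_0\to S$ is monic and $S:\Pre\to\Sh$ is exact. By Lemma \ref{lem:G}(2), the identity of $W=S_0W$ extends successively to all $S_\lambda W$, which proves (2). A sequence $(y_n)$ in $S$ is countable, so it lies in some $S_\lambda$ with $\lambda<\omega_1$. Consequently, \emph{for every solution of \eqref{eq:y} in $S$, the system \eqref{eq:z} is solvable in $S$.}

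\emph{Step 2: $S(L,Y)\to S(K,Y)$ is onto for every conflation $K\rightarrowtail L\twoheadrightarrow M$.} Take the resolution of $M$ with $Z_0=L$, $Z_1=K$ and $Z_n=0$ for $n>1$. Take $Q_1=Y$ and $Q_j=0$ for $j\ne1$. Then $y_1\in S(K,Y)$ is arbitrary in \eqref{eq:y}, and \eqref{eq:z} reads $y_1=z_1d$.

\emph{Step 3: $S(X,-)$ is flat.} Let $t:Y\to Y'$ and $x\in S(X,Y)$ satisfy $tx=0$. Since $S$ is exact, Lemma \ref{lem:crit} gives a deflation $e_0:Z_0\to X$, an arrow $s:Q_0\to Y$ with $ts=0$, and $y_0\in S(Z_0,Q_0)$ with $sy_0=xe_0$. We extend these data recursively to a pair $(Z,Q)$ and a solution of \eqref{eq:y}. In the recursion $\partial:Q_0\to Q_{-1}$ stands for $s$.

Suppose $e_n:Z_n\to K_n$ and $y_n$ have been constructed, and let $k:K_{n+1}\to Z_n$ be the kernel of $e_n$. The element $\partial y_n$ is a restriction along $e_n$: it equals $xe_0$ if $n=0$ and $\pm y_{n-1}d$ otherwise. So $\partial y_nk=0$. Apply Lemma \ref{lem:crit} to the element $(-1)^ny_nk$ and the arrow $\partial:Q_n\to Q_{n-1}$. We obtain a deflation $e_{n+1}:Z_{n+1}\to K_{n+1}$, an arrow $\partial:Q_{n+1}\to Q_n$ with $\partial\partial=0$, and $y_{n+1}$ with
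\[
\partial y_{n+1}=(-1)^ny_nke_{n+1}=(-1)^ny_nd .
\]

Now let $(z_n)$ solve \eqref{eq:z}. Then $z_0\in S(X,Q_0)$ and $y_0=z_0e_0+\partial z_1$. Since $s\partial=0$, we get $sz_0e_0=sy_0=xe_0$. Restriction along a deflation is injective on a sheaf, so $x=sz_0$. This proves flatness.

\emph{Step 4.} Let $S'U$ be the presheaf $X\mapsto U\ot_\C S(X,-)$. The canonical map $\sh S'U\to SU$ is invertible, because both sides are cocontinuous in $U$ and agree on $\C$. For a conflation, the sequence
\[
0\to S(M,-)\to S(L,-)\to S(K,-)\to0
\]
is exact by Step 2, and its last term is flat by Step 3. It therefore stays exact under $U\ot_\C-$. So $S'U$ is already a sheaf, and $(SU)(X)\cong U\ot_\C S(X,-)$. Now (1) follows from Step 3.
\end{proof}

The functor $S$ need not invert $U\to\sh U$. This is repaired by iteration.

\begin{pro}\label{pro:T}
There are an endofunctor $T$ of $\Sh$ with a strength and a morphism $\eta:\Id\to T$ with monic components such that
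\begin{enumerate}
\item for each $X\in\C$, the functor $\Sh\to\Ab$, $U\mapsto(TU)(X)$, is exact and cocontinuous;
\item $\eta_W$ is a split monomorphism for every splitting $W$.
\end{enumerate}
\end{pro}
\begin{proof}
By Proposition \ref{pro:S}(1) we may regard $S$ as an exact cocontinuous endofunctor of $\Pre$. Write $\eta$ also for the composite $\Id\to\sh\to S$. Let $T$ be the colimit of
\[
\Id\xrightarrow{\eta}S\xrightarrow{S\eta}S^2\xrightarrow{S^2\eta}S^3\to\cdots .
\]
It is an exact cocontinuous endofunctor of $\Pre$ with a strength, and its values are sheaves.

If $\sh U=0$ then $\eta_U=0$, so all the transition maps vanish at $U$ and $TU=0$. By exactness $T$ inverts $U\to\sh U$ for every $U$. It follows that $T$ carries short exact sequences and colimits in $\Sh$ to short exact sequences and colimits in $\Pre$, which is (1). It also follows that $TU\odot V\to T(U\odot V)\cong T(U\ot V)$ induces a strength on the restriction of $T$ to $\Sh$.

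If $U$ is a sheaf, then $\eta_U$ is monic and so are all $S^n\eta_U$. Hence $U\to TU$ is monic. Finally, if $r$ is a retraction of $\eta_W$, then the maps $r_0=1$ and $r_{n+1}=r_n\circ S^nr$ are compatible and define a retraction of $W\to TW$.
\end{proof}

\section{The monad $N$ and its algebras}\label{sec:N}

We treat two situations together.
\begin{itemize}
\item[(A)] $\E$ satisfies (E1) and (E2), and $(T,\eta)$ is as in Proposition \ref{pro:T}.
\item[(B)] $\E$ is the split exact structure, so that (E1) holds and $\Sh=\Pre$; and $T=\Id$, $\eta=1$. Here (E2) is not assumed.
\end{itemize}
In both cases $(TU)(X)$ is exact and cocontinuous in $U$.

\subsection{Generators and relations}

For $X\in\C$ put $A_X=X\ot-$ and $B_X=\{X,T-\}$. These are cocontinuous endofunctors of $\Sh$ with canonical strengths, and the counit gives a morphism $\eps_X:A_XB_X\to T$. The functor $B_X$ is exact. In case (A) so is $A_X$.

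\begin{defi}
An \emph{algebra} is a sheaf $V$ with maps
\[
\alpha:TV\to V,\quad\beta_X:B_XV\to V,\quad\gamma_X:A_XV\to V,\quad \zeta_m:V\to V
\]
for $X\in\ob\C$ and $m\ge1$, such that
\begin{equation}\label{eq:rel}
\alpha\circ\eta=1,\qquad\gamma_X\circ A_X\beta_X=\alpha\circ\eps_X .
\end{equation}
The category of algebras, with the maps of sheaves that preserve these operations, is $\Alg$.
\end{defi}

The operation $\alpha$ will make the free algebras on objects of $\C$ projective, and $\beta_X,\gamma_X$ will make them retracts of a single one. The $\zeta_m$ obey no relations and serve to make the fiber functor full. Free constructions play a similar role when $C^*$-tensor categories are realized as bimodules over factors \cite{BHP}.

Let $\X$ be the category of cocontinuous endofunctors of $\Sh$ with strength. It has objectwise colimits, and composition preserves them in both variables. Put
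\[
\Phi=T\oplus\bigoplus_XB_X\oplus\bigoplus_XA_X\oplus\bigoplus_{m\ge1}\Id,
\qquad \Lambda=\Id\oplus\bigoplus_XA_XB_X .
\]
The free monoid on $\Phi$ in $\X$ is $\Phi^*=\bigoplus_{n\ge0}\Phi^n$. The differences of the two sides of \eqref{eq:rel} define a morphism $\Lambda\to\Phi^*$, and
\[
N=\coker(\Phi^*\Lambda\Phi^*\to\Phi^*)
\]
is a quotient monoid. Thus $N$ is a cocontinuous monad with a compatible strength, and its Eilenberg--Moore category is $\Alg$. Keeping only the operations $\zeta_1,\dots,\zeta_m$ among the $\zeta$'s gives a monad $N_m$ in the same way, and $N=\colim_mN_m$.

\subsection{Free algebras}

We need a normal form for $NU$. The argument combines Kelly's construction of free algebras \cite{Ke} with the simplest case of the diamond lemma \cite{Be}.

\begin{lem}\label{lem:free}
In case (A), the functor $N$ is exact and its unit is monic. In case (B), the unit has a natural retraction.
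\end{lem}
\begin{proof}
(B) Consider words $w$ in the letters $A_X,B_X,\zeta_m$ that contain no factor $A_XB_X$. Read each as a composite functor, with $\zeta_m$ standing for $\Id$. On $\bigoplus_wwU$ let each operation prefix its letter, except that $\gamma_X$ acts by $\eps_X$ on words beginning with $B_X$. With $\alpha=1$ this is an algebra. A map from $U$ to an algebra extends uniquely to it by iterating the operations, so it is $NU$. The unit is the inclusion of the summand of the empty word.

(A) We construct sheaves $0=U_{-1}\subset U=U_0\subset U_1\subset\cdots$ and maps $\varphi_n:\Phi U_{n-1}\to U_n$. We write $\alpha_n,\beta_{X,n},\gamma_{X,n}$ for components of $\varphi_n$ and put $\gr_n=U_n/U_{n-1}$. All terms with negative index are zero. We require that
\begin{itemize}
\item[(i)] $\varphi_n$ extends $\varphi_{n-1}$;
\item[(ii)] $\alpha_n\circ\eta$ is the inclusion $U_{n-1}\subset U_n$;
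\item[(iii)] $\gamma_{X,n}\circ A_X\beta_{X,n-1}=\alpha_{n-1}\circ\eps_X$ on $A_XB_XU_{n-2}$;
\item[(iv)] $\beta_{X,n}$ maps $B_X\gr_{n-1}$ isomorphically onto a direct summand of $\gr_n$.
\end{itemize}
These are trivial for $n=0$. Assume that they hold up to $n$. By (iv) and exactness of $B_X$, the map $\beta_{X,n}$ is monic, and its image $J_{X,n}$ satisfies $J_{X,n}\cap U_{n-1}=J_{X,n-1}$. Consider the following subobject of $\Phi U_n$:
\[
D_n=(TU_{n-1}+\eta U_n)\oplus\bigoplus_XB_XU_{n-1}\oplus\bigoplus_XA_X(U_{n-1}+J_{X,n})\oplus\bigoplus_mU_{n-1}.
\]
Define $\psi_n:D_n\to U_n$ to be $\varphi_n$ on $\Phi U_{n-1}$, the inverse of $\eta$ on $\eta U_n$, and $\alpha_n\circ\eps_X$ on $A_XJ_{X,n}\cong A_XB_XU_{n-1}$.

We check that these prescriptions agree where they overlap. Since $\gr_n\to T\gr_n$ is monic, $TU_{n-1}\cap\eta U_n=\eta U_{n-1}$, and there they agree by (ii). Since $A_X$ is exact, $A_XU_{n-1}\cap A_XJ_{X,n}=A_XJ_{X,n-1}$, and there they agree by (i) and (iii).

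Let $U_{n+1}$ be the pushout of $\psi_n$ and $D_n\subset\Phi U_n$, and let $\varphi_{n+1}$ be the induced map. Then $U_n\to U_{n+1}$ is monic, and (i)--(iii) hold by construction. With $\bar T=\coker\eta$ we have
\begin{equation}\label{eq:gr}
\gr_{n+1}\cong\bar T\gr_n\oplus\bigoplus_XB_X\gr_n\oplus\bigoplus_XA_X(\gr_n/B_X\gr_{n-1})\oplus\bigoplus_m\gr_n ,
\end{equation}
which proves (iv).

The union of the $U_n$ is an algebra by (i)--(iii). Let $V$ be an algebra and let $f:U_n\to V$ be compatible with $\varphi_n$. The composite $\Phi U_n\to\Phi V\to V$ agrees with $f\psi_n$ on $D_n$, because $V$ satisfies \eqref{eq:rel}. So $f$ extends uniquely to a compatible map on $U_{n+1}$. Hence the union is $NU$, and the unit $U_0\to NU$ is monic.

The whole construction, including the decomposition \eqref{eq:gr}, is natural in $U$. The functor $\bar T$ is exact, being the cokernel of a monomorphism of exact functors, and $\gr_n/B_X\gr_{n-1}$ is a natural summand of $\gr_n$. By induction all $\gr_n$ are exact functors of $U$. So are all $U_n$, and so is $N$.
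\end{proof}

\begin{lem}\label{lem:retract}
In case (A), every splitting presheaf $W$ is a retract in $\Sh$ of an algebra.
\end{lem}
\begin{proof}
For a finite sequence $w$ of objects of $\C$ let $X_w$ be their tensor product, and put $V=\bigoplus_w\{X_w,W\}$. The empty sequence exhibits $W$ as a summand of $V$. We have
\[
\{X,V\}=\bigoplus_w\{X_w\ot X,W\},
\]
naturally in $X$. By (E1) this shows that $V$ is splitting, so $\eta_V$ has a retraction $\alpha$. It also shows that $\{X,V\}$ is a summand of $V$, say with inclusion $j_X$ and projection $q_X$. Let $\beta_X=j_X\circ\{X,\alpha\}$, let $\gamma_X$ be the transpose of $q_X$, and let $\zeta_m=0$. The transpose of $\gamma_X\circ A_X\beta_X$ is $q_X\beta_X=\{X,\alpha\}$, which is the transpose of $\alpha\circ\eps_X$. So \eqref{eq:rel} holds.
\end{proof}

\subsection{The embedding into bimodules}

Let $\K$ be the Kleisli category of $N$. Its objects are the sheaves, and $\K(U,V)=\Sh(U,NV)=\Alg(NU,NV)$. We denote its composition by $*$. The strength makes $\Sh$ act on $\K$ from the right: for $f:U\to NU'$, the Kleisli arrow $f\ot V$ is the composite $U\ot V\to NU'\ot V\to N(U'\ot V)$. Define
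\[
R=\K(I,I),\qquad\F U=\K(I,U),\qquad r\cdot y\cdot r'=(r\ot U)*y*r'.
\]
This is a functor $\F:\Sh\to\Bim$. We write $\F^\sharp$ for its composite with the forgetful functor to $\M_R$, and $F$ for its restriction to $\C$.

\begin{pro}\label{pro:F}
In both cases (A) and (B):
\begin{enumerate}
\item $\Alg(NI,-)$ is an equivalence $\Alg\simeq\M_R$, and $FX$ is f.g.p.\ in $\M_R$ for $X\in\C$;
\item $\F$ is cocontinuous and strong monoidal;
\item $\F$ is fully faithful.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Since $N$ is cocontinuous, $\Alg$ is a cocomplete abelian category whose kernels and colimits are computed in $\Sh$. The maps $\eta$ and $\alpha$ make the functor $V\mapsto\Alg(NX,V)=V(X)$ a retract of $V\mapsto(TV)(X)$. It is therefore exact and cocontinuous. So the $NX$, $X\in\C$, are small projective objects, and together they generate $\Alg$.

For $v:X\to V$ let $\hat v:I\to B_XV$ be the transpose of $\eta v$. The maps
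\[
V(X)\to V(I),\ \ v\mapsto\beta_X\hat v,\qquad V(I)\to V(X),\ \ w\mapsto\gamma_X\circ(X\ot w)
\]
are natural in the algebra $V$. By \eqref{eq:rel} their composite sends $v$ to $\alpha\eps_X(X\ot\hat v)=\alpha\eta v=v$. By the Yoneda Lemma $NX$ is a retract of $NI$. Hence $NI$ is a small projective generator, and (1) follows.

(2) The functor $\F^\sharp$ is the free algebra functor followed by the equivalence of (1), so $\F$ is cocontinuous. We have $\F I=R$, and
\[
\F U\ot_R\F V\to\F(U\ot V),\qquad x\ot y\mapsto(x\ot V)*y,
\]
is a natural bimodule map. It is associative and unital because $\Sh$ acts on $\K$. As a map of groups it is natural in $U$ for all arrows of $\K$, and it is invertible for $U=I$. So it is invertible for $U\in\C$, these being retracts of $I$ in $\K$. By cocontinuity it is invertible for all $U$.

(3) The functor $\F$ is faithful because the unit of $N$ is monic. Every sheaf is a colimit of objects of $\C$, so by cocontinuity it suffices to show that each bimodule map $\F X\to\F U$ with $X\in\C$ comes from a map $X\to U$. By (1) such a map is given by a unique $\theta\in\K(X,U)$, and left linearity means
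\begin{equation}\label{eq:theta}
\theta*(r\ot X)=(r\ot U)*\theta\qquad(r\in R).
\end{equation}
For each algebra $V$, the arrow $\theta$ induces a map $\theta_V:\Sh(U,V)\to\Sh(X,V)$, natural in $V\in\Alg$. The operation $\zeta_m$ corresponds to a morphism $\Id\to N$ in $\X$. Let $r_m\in R$ be its component at $I$. By compatibility with the strengths, its component at any sheaf $U'$ is $r_m\ot U'$. So \eqref{eq:theta} for $r=r_m$ gives
\begin{equation}\label{eq:comm}
\theta_V(\zeta_mu)=\zeta_m\theta_V(u)\qquad(u:U\to V).
\end{equation}

Since $\theta\in(NU)(X)=\colim_m(N_mU)(X)$, there is an $m$ such that $\theta_V$ depends only on the underlying $N_m$-algebra of $V$. Let $g:V\to V'$ be \emph{any map of sheaves} between two algebras. Give $V\oplus V'$ the direct sum structure, except that $\zeta_{m+1}(v,v')=(0,gv)$. Then $\theta_{V\oplus V'}=\theta_V\oplus\theta_{V'}$, and \eqref{eq:comm} for $\zeta_{m+1}$ yields $\theta_{V'}(gu)=g\,\theta_V(u)$.

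Apply this to the unit $u:U\to NU$ and the composite
\[
g:NU\to NU/U\to N(NU/U).
\]
Here $\theta_{NU}(u)=\theta$ and $gu=0$, so $g\theta=0$. The unit of $N$ is monic, so the kernel of $g$ is $U$. Thus $\theta$ factors through $U$.
\end{proof}

\section{The duality theorem}\label{sec:dual}

Let $H$ be the bialgebroid that (Q1) assigns to the functor $F$ just constructed. The right adjoint of $\F^\sharp$ is $\G Z=\Hom_R(F-,Z)$, and the monad of this adjunction is $N$ by Proposition \ref{pro:F}(1). Since $\F^\sharp\sh$ is cocontinuous, it is isomorphic to $-\ot_\C F$. So the comonad of the adjunction is $-\ot_RH$, and there is a comparison functor
\begin{equation}\label{eq:comp}
\Sh\longrightarrow\M^H .
\end{equation}
On $\C$ it is the strong monoidal lift of (Q1). It is cocontinuous, and both tensor products are cocontinuous in each variable. Hence \eqref{eq:comp} is a strong monoidal lift of $\F$.

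\subsection{Flat bialgebroids}

\begin{thm}\label{thm:embed}
Let $\E$ be an exact structure on $\C$ satisfying (E1) and (E2). Then there are a ring $R$, a left flat $R$-bialgebroid $H$ and a monoidal equivalence $\Sh(\C,\E)\simeq\M^H$ which maps $\C$ into $\M^H_\fgp$. Moreover, the forgetful functor $\M^H\to\Bim$ is fully faithful.
\end{thm}
\begin{proof}
We are in case (A). By Lemma \ref{lem:free} and Proposition \ref{pro:F}, the left adjoint $\F^\sharp$ is exact and faithful. By Beck's Theorem \eqref{eq:comp} is an equivalence. The functor $\G$ is exact because each $FX$ is projective. So $-\ot_RH=\F^\sharp\G$ is exact, that is, $H$ is left flat. The remaining claims are in Proposition \ref{pro:F}.
\end{proof}

We now come to the main result.

\begin{thm}[Duality Theorem]\label{thm:duality}
Let $\C$ be a small additive monoidal category and $\E$ an exact structure on $\C$. The following are equivalent.
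\begin{enumerate}
\item $\C$ is idempotent complete and $\E$ satisfies (E1), (E2) and (E3).
\item $\E=\E_F$ for a fiber functor $F:\C\to\Bim$ over some ring $R$.
\item $\E=\E_F$ for a fiber functor $F:\C\to\Bim$ that is full.
\item There are a left flat bialgebroid $H$, with $\M^H$ generated by $\M^H_\fgp$, and a monoidal equivalence $\C\simeq\M^H_\fgp$ under which the conflations correspond to the short exact sequences of comodules.
\end{enumerate}
In particular, $\C$ has a fiber functor if and only if it is idempotent complete and has an exact structure satisfying (E1)--(E3).
\end{thm}
\begin{proof}
The equivalence of (2) and (4) is (Q2). The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Proposition \ref{pro:nec} together with the remarks preceding it.

(1)$\Rightarrow$(3). Take the functor $F$ of case (A). By Proposition \ref{pro:F} it is strong monoidal and full, with f.g.p.\ values. Since $\F^\sharp$ is exact and faithful, $F$ is faithful and reflects isomorphisms, and a sequence in $\C$ is a conflation iff $F$ makes it short exact. Since $-\ot_\C F\cong\F^\sharp\sh$ is exact, $F$ is flat. If $Ft$ is epi, then $t$ is epi in $\Sh$, so it is a deflation and has a kernel.

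It remains to treat an arrow $t:Y_1\to Y_0$ with $Ft\circ v\circ Ft=Ft$ for some right linear $v$. The kernel of $Ft$ is a summand of $FY_1$, so it is finitely generated. By flatness it is the image of $Fs$ for some $s:Y_2\to Y_1$ with $ts=0$. Any right linear map $f:FY_1\to Z$ with $f\circ Fs=0$ kills the image of $1-v\circ Ft$, so $f=f\circ v\circ Ft$. Thus
\[
\Hom_R(FY_0,Z)\to\Hom_R(FY_1,Z)\to\Hom_R(FY_2,Z)
\]
is exact for all $Z\in\M_R$. By Proposition \ref{pro:F}(1) this says that $VY_0\to VY_1\to VY_2$ is exact for every algebra $V$. By Lemma \ref{lem:retract} the same is true for every splitting presheaf, and (E3) shows that $t$ is admissible. So $t$ has a cokernel, namely that of its inflation part. It is preserved by $F$ because $F$ makes conflations short exact. Hence $F$ is a fiber functor and $\E=\E_F$.
\end{proof}

Call two fiber functors on $\C$, possibly over different rings, \emph{Morita--Takeuchi equivalent} if there is a monoidal equivalence of their comodule categories that commutes, up to monoidal isomorphism, with the embeddings of $\C$.

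\begin{cor}
Let $\C$ be idempotent complete. Then $F\mapsto\E_F$ is a bijection from the Morita--Takeuchi classes of fiber functors on $\C$ to the exact structures satisfying (E1)--(E3).
\end{cor}
\begin{proof}
The embedding $\C\to\M^H$ determines $\E_F$, and by \eqref{eq:shH} it is determined by $\E_F$. Surjectivity is Theorem \ref{thm:duality}.
\end{proof}

\subsection{Arbitrary bialgebroids}

Case (B) gives a theorem without any condition on the tensor product. The use of a split unit to verify Beck's criterion is well known; see \cite{Me}.

\begin{thm}\label{thm:all}
Let $\C$ be any small idempotent complete additive monoidal category.
\begin{enumerate}
\item There are a ring $R$, an $R$-bialgebroid $H$ and a monoidal equivalence $\Pre\simeq\M^H$ which restricts to $\C\simeq\M^H_\fgp$. They can be chosen so that $\M^H\to\Bim$ is fully faithful.
\item In (1), $H$ can be chosen left flat if and only if $\C(X,A\ot-)$ is a flat functor for all $A,X\in\C$. This is also the necessary and sufficient condition for a coarse fiber functor to exist.
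\end{enumerate}
\end{thm}
\begin{proof}
(1) We use case (B). By Lemma \ref{lem:free} the identity functor of $\Pre$ is a retract of $N=\G\F^\sharp$. A retract of an isomorphism is an isomorphism, so $\F^\sharp$ reflects isomorphisms. Suppose that a pair $(f,g)$ acquires a split equalizer under $\F^\sharp$. Then $(Nf,Ng)$ has a split equalizer, and the equalizer diagram of $(f,g)$ is a retract of it. Its image under $\F^\sharp$ is a retract of an equalizer diagram, and hence an equalizer diagram. By Beck's Theorem \eqref{eq:comp} is an equivalence.

Let $U$ be a presheaf with $\F^\sharp U$ f.g.p. Write $U$ as a quotient of a sum of representables. A finite subsum gives $\pi:X\to U$ with $X\in\C$ and $\F^\sharp\pi$ epi, hence split epi. Then $N\pi$ is split epi, and so is its retract $\pi$. As idempotents split in $\C$, the presheaf $U$ is representable. The other claims are in Proposition \ref{pro:F}.

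(2) If $H$ is left flat, the forgetful functor $\Pre\simeq\M^H\to\M_R$ is exact and faithful. Since $FA\ot_R-$ is exact, so is $A\odot-$. As $(A\odot U)(X)=U\ot_\C\C(X,A\ot-)$, the stated condition follows. By \eqref{eq:shH} this applies in particular to the bialgebroid of a coarse fiber functor.

Conversely, the condition is exactly (E2) for the split exact structure, and (E1) is trivial for that structure. To check (E3), note that every presheaf is splitting, and let $W$ be the cokernel of $s$ in $\Pre$. The projection $Y_1\to W$ factors through $t$. Since $Y_0$ is projective in $\Pre$, there are $v:Y_0\to Y_1$ and $w:Y_1\to Y_2$ with $1-vt=sw$. Hence $t=tvt$, and splitting the idempotents $vt$ and $tv$ shows that $t$ is admissible. Theorem \ref{thm:duality} now gives a full fiber functor $F$ with $\E_F$ split, that is, a coarse one. By (Q2) and Theorem \ref{thm:embed} its bialgebroid is left flat and has the properties in (1).
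\end{proof}

Applying (1) to the idempotent completion gives the following.

\begin{cor}
Every small additive monoidal category has a fully faithful strong monoidal functor to the bimodules over some ring, with values that are f.g.p.\ as right modules.
\end{cor}

\section{Comparison with earlier existence theorems}\label{sec:comp}

\subsection{Hai's embedding theorem}

The embedding of \cite[Theorem 3.2]{Hai1} is faithful and right exact, and it is shown there to be exact when $\C$ is rigid. The Duality Theorem removes the rigidity assumption and adds fullness.

\begin{cor}\label{cor:abelian}
For a small abelian monoidal category $\C$ the following are equivalent.
\begin{enumerate}
\item The tensor product is exact in each variable.
\item There is an exact faithful strong monoidal functor $\C\to\Bim$, for some ring $R$, whose values are f.g.p.\ right modules.
\item There is such a functor which is also full.
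\end{enumerate}
In this case $\C\simeq\M^H_\fgp$ for a left flat bialgebroid $H$.
\end{cor}
\begin{proof}
(1)$\Rightarrow$(3). Let $\E$ consist of all short exact sequences. Then (E1) is the hypothesis. Condition (E2) holds with $e=1$ and $s=\ker t$, and (E3) holds because every arrow is admissible. Theorem \ref{thm:duality} gives (3) and the last assertion. The implication (3)$\Rightarrow$(2) is trivial. For (2)$\Rightarrow$(1), argue as for (E1) in Proposition \ref{pro:nec} and use that an exact faithful functor reflects exactness.
\end{proof}

\subsection{Szlach\'anyi's existence theorem}

If $\C$ has weak kernels and every $A\ot-$ preserves them, then the functors $\C(X,A\ot-)$ are flat \cite[Lemma 7.6]{Sz}. So Theorem \ref{thm:all}(2) contains \cite[Theorem 7.9]{Sz} and shows that bounded fusion is superfluous. Weak kernels are not needed either. If $A$ has a left dual, then $\C(X,A\ot-)\cong\C(A^*\ot X,-)$ is representable, hence flat. This proves the following.

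\begin{cor}
Every small idempotent complete additive monoidal category with left duals has a full coarse fiber functor. On such a category (E2) holds for every exact structure.
\end{cor}

\subsection{Two examples}

\begin{exa}
Let $\C$ be the category of finitely generated abelian groups with the usual tensor product. The split exact structure satisfies (E1) and (E3), but no exact structure satisfies (E2). Indeed, take $A=\ZZ/2$, let $t:\ZZ\to\ZZ$ be multiplication by $2$, and let $x$ be the isomorphism $\ZZ/2\to A\ot\ZZ$. Then $ts=0$ forces $s=0$, and hence $xe=0$, which is impossible for an epimorphism $e$. So $\C$ has no fiber functor over any ring. By Theorem \ref{thm:all} it is nevertheless equivalent to $\M^H_\fgp$ for a bialgebroid $H$ that is not flat.
\end{exa}

\begin{exa}
Let $k$ be a field of odd characteristic $p$ and let $\Gamma=\ZZ/p\times\ZZ/2$. Let $\C$ consist of the finite dimensional $k\Gamma$-modules in which the $(-1)$-eigenspace of $\ZZ/2$ is projective. This category is closed under summands, extensions, tensor products and duals. Its short exact sequences therefore form an exact structure $\E$ satisfying (E1) and (E2). Every object of $\C$ is the target of a deflation from a finite sum of copies of the projective object $k\Gamma$, so $\Sh(\C,\E)$ is the monoidal category of all $k\Gamma$-modules.

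The sign representation is invertible in this category. Under any monoidal equivalence with some $\M^H$ it becomes an invertible bimodule, which is f.g.p. But it does not belong to $\C$. By \eqref{eq:shH} no fiber functor induces $\E$, and so (E3) fails. Thus the inclusion $\C\subset\M^H_\fgp$ in Theorem \ref{thm:embed} can be proper for every choice of $H$.
\end{exa}

\end{document}
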